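\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyrletters}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyrletters}{"58}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Norm}{\operatorname N}
\newcommand{\Tr}{\operatorname{Tr}}
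\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Isogenies, Cyclotomic Units, and Higher Reciprocity\\
for the $3/5$ Congruent Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reciprocity theorem of Lei and Xu for the curves
\[
 A_{5p}:y^2=x(x-5p)(x+20p).
\]
For primes $p\equiv11\pmod{40}$, their theorem identifies a higher
Cassels--Tate pairing with a conic character, a Pell symbol, a factorial
character, a class number congruence, and a difference of ternary
representation numbers. We show that the higher pairing is an ordinary Cassels
pairing on a $2$-isogenous curve and evaluate it from two tangent lines, so no
$4$-cover is needed. The class number congruence comes from comparing the value
of one polynomial at $i$ with its derivative at $1$. This replaces the
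Meyer--Zagier formula and the computations with Dedekind sums.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix the angle $\theta$ with $\cos\theta=3/5$. The $\theta$-congruent number
problem asks for which positive integers $N$ some rational triangle with an
angle $\theta$ has area $4N$. For $N=2m$ it leads to the elliptic curve
\[
 A_m:y^2=x(x-m)(x+4m).
\]

For right triangles, Tunnell \cite{Tunnell} expressed the central $L$-values
through ternary quadratic forms. Qin \cite{Qin} drew arithmetic consequences
from congruences between the representation numbers, and Xu \cite{Xu} compared
such congruences with Cassels pairings. Im and Shin \cite{ImShin} found criteria
of Tunnell's type for the cosine $3/5$. Building on these, Lei and Xu \cite{LX}
studied the defect
\[
 \D(n)=r_F(n)-r_G(n),\qquad F=x^2+2y^2+40z^2,\qquad G=x^2+8y^2+10z^2,
\]
where $r_Q(n)$ is the number of integer solutions of $Q=n$. They discovered that
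$\D(p)$ detects two successive pairings on the Selmer group of $A_{5p}$. Our
purpose is a simpler proof of this result, which is their main reciprocity
theorem \cite[Theorem 1.2]{LX}.

Let $h(D)$ be the class number of the fundamental discriminant $D<0$. We write
$2$-Selmer classes of $A_m$ in the Kummer coordinates $(x,x-m,x+4m)$, and denote
by $\Sel_2^0(A_m)$ the quotient of $\Sel_2(A_m)$ by the classes of the rational
$2$-torsion points. The ordinary Cassels pairing and the next pairing are
alternating $\F_2$-valued forms on this space; they are defined in
Section~\ref{subsec:selmer}.

\begin{theorem}[Lei--Xu]\label{thm:main}
Let $p\equiv11,19\pmod{40}$ be prime.
\begin{enumerate}
\item[\textup{(i)}] The classes $\Lambda=(5,1,5)$ and $\Lambda'=(1,5,5)$ form a
basis of $\Sel_2^0(A_{5p})$. Their ordinary Cassels pairing $\eps_p$ is $0$ for
$p\equiv11$ and $1$ for $p\equiv19\pmod{40}$, and
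$\D(p)/8\equiv\eps_p\pmod2$. When $\eps_p=1$, the group $A_{5p}(\Q)$ has rank
zero and $\Sha(A_{5p})[2^\infty]\simeq(\Z/2\Z)^2$.
\end{enumerate}
Now let $p\equiv11\pmod{40}$, and let $b_p\in\F_2$ be the next pairing of
$\Lambda$ and $\Lambda'$.
\begin{enumerate}
\item[\textup{(ii)}] Write $p=a^2-5b^2$ with $a,b>0$, $4\mid a$ and $b$ odd, and
set $k=(-1)^{(b-1)/2}$. There are rational points on
\begin{equation}\label{eq:conic}
 c^2=k\bigl((a+5b)u^2+10(a+b)uv+5(a+5b)v^2\bigr).
\end{equation}
Each primitive integral point $(u_0,v_0,c_0)$ has $5\nmid c_0$. The sign
$\varrho(p)=k(c_0/5)$ depends only on $p$, and
\[
 (-1)^{b_p}=-\varrho(p).
\]
\item[\textup{(iii)}] The equation $5d^2-py^2=1$ is soluble in positive
integers. All positive solutions have the same $d\bmod4$, and they satisfy
\begin{gather*}
 \varrho(p)=\leg{((p-1)/5)!}{p}=(-1)^{(d-1)/2},\qquad
 \frac{\D(p)}{16}\equiv b_p\equiv\frac{d+1}2\pmod2,\\
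 h(-5p)-4h(-p)\equiv4(d+1)\pmod{16}.
\end{gather*}
\item[\textup{(iv)}] When $b_p=1$, the group $A_{5p}(\Q)$ has rank zero and
$\Sha(A_{5p})[2^\infty]\simeq(\Z/4\Z)^2$.
\end{enumerate}
\end{theorem}

The proof in \cite{LX}, which is the only earlier one we know, has two long
parts. The first constructs a $4$-cover, determines its Jacobian and the divisor
class of a pushout function, and proves two invariance theorems for
$\varrho(p)$. The second applies the Meyer--Zagier formula \cite{Zagier} twice
and analyzes Dedekind sums over the class group of $\Q(\sqrt{5p})$. We replace
both parts.

For the first, we pass to the curve $E'=A_{5p}/\langle(5p,0)\rangle$. Its
Tate--Shafarevich group injects into that of $A_{5p}$, and this makes $b_p$ an
ordinary Cassels pairing on $\Sel_2(E')$. The $2$-cover involved is a single
equation over $\Q(\sqrt5)$, and both tangent lines in Cassels' formula are
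visible from it. The outcome is Theorem~\ref{thm:pairing}, which computes $b_p$
from solutions of
\[
 5d^2-4pr^2=c^4.
\]
Points of \eqref{eq:conic} give such solutions, and so does the Pell equation.
Hence their signs agree and are independent of all choices.

For the second, we write down a polynomial $P$ whose roots are $5p$th roots of
unity. The number $P(i)/i$ is a solution $d\sqrt5+y\sqrt p$ of the Pell equation,
and $P'(1)$ is a combination of $h(-p)$ and $h(-5p)$. Dividing $P$ by $X^2-1$
shows that these two numbers are congruent modulo $2(1-i)$. That congruence is
the required relation between $d$ and the class numbers.

Several ideas are borrowed. Moving a higher pairing across an isogeny is part of
the formalism of Fisher \cite{Fisher}, and $E'$ already occurs in \cite{LX} as the
Jacobian of an intermediate curve. Lei and Xu also write \eqref{eq:conic} as a
trace, and the quartic equation above appears in their appendix. The solution of
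Pell equations by cyclotomy goes back to Dirichlet \cite{Dirichlet}. Williams
\cite{Williams16,Williams8} used polynomials of this kind and their derivatives
to relate the units and class numbers of $\Q(\sqrt{\pm p})$. The elementary
arguments for Propositions~\ref{prop:defect} and~\ref{prop:selmer} and
Lemma~\ref{lem:parity} follow \cite{LX}, and we give them in full. No result of
\cite{LX} is assumed. We do not discuss its central value formula or its
composite twists.

Section~\ref{sec:forms} reduces $\D(p)$ to a character sum.
Section~\ref{sec:descent} carries out the descent and finds $\eps_p$.
Section~\ref{sec:higher} contains the two new arguments and completes the proof.

Throughout, $p\equiv11,19\pmod{40}$ is prime, and
\[
 m=5p,\qquad \chi=\leg{\cdot}{p},\qquad S=\sum_{0<j<p/5}\chi(j).
\]
We put $K=\Q(\sqrt5)$, $\phi=(1+\sqrt5)/2$, $\OO=\Z[\phi]$ and
$\zeta=e^{2\pi i/5}$. The ring $\OO$ is a principal ideal domain with units
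$\pm\phi^j$, and $2$ is inert in it. Conjugation, trace and norm in $K$ are
written $\bar\xi$, $\Tr\xi$ and $\Norm\xi$. For a place $\nu$ of $\Q$ we set
$K_\nu=K\otimes\Q_\nu$. The Hilbert symbol $(\ ,\ )_{K_\nu}$ is the product of
the symbols in the factors of $K_\nu$.

\section{Ternary representation defects and a character sum}\label{sec:forms}

\subsection{Character sums and class numbers}

If $g:\Z\to\mathbb C$ has period $M$ and mean zero, put
\[
 L(g)=\lim_{t\to1^-}\sum_{n\ge1}g(n)t^n=-\frac1M\sum_{n=1}^Mn\,g(n).
\]
The second expression shows that $L(g)=0$ if $g$ is even and $g(0)=0$.
Dirichlet's class number formula says that $L(\chi_D)=h(D)$ for the quadratic
character $\chi_D$ of a fundamental discriminant $D<-4$. Let $L_j$ be the value
of $L$ on the function equal to $\chi(n)$ for $n\equiv j\pmod5$ and to zero
elsewhere. Identities such as the following are classical; see \cite{JM} for
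their history.

\begin{lemma}\label{lem:sum}
One has $L_0=h(-p)$ and $L_{\pm1}=-L_{\pm2}=h(-5p)/4$. Furthermore,
\begin{equation}\label{eq:S}
 S=L_0-L_1=h(-p)-\frac{h(-5p)}4.
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi(5)=1$, we have $L_0=L(\chi)=h(-p)$. Since $\chi$ is odd,
$L_j-L_{-j}$ is the value of $L$ on an even function vanishing at $0$, so
$L_j=L_{-j}$. Now $\sum_{j\bmod5}L_j=L_0$ gives $L_2=-L_1$, and hence
$h(-5p)=\sum_{j\bmod5}(j/5)L_j=4L_1$. In the series for $L_0$, the terms with
$n\le p$ contribute $S$. The others, after the shift $n\mapsto n-p$, contribute
$L_{-p}=L_1$.
\end{proof}

\subsection{The genus average}

Both $F$ and $G$ are restrictions of $Q=x^2+2y^2+10z^2$ to sublattices of index
two. This is one of the regular forms of \cite{JonesPall}, and it is the only
form whose genus we need.

\begin{lemma}\label{lem:genus}
The genus of $Q$ contains one class.
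\end{lemma}

\begin{proof}
Let $(a_{ij})$ be the Gram matrix of a reduced form in the genus. Thus
$a_{11}\le a_{22}\le a_{33}$ and $|2a_{ij}|\le a_{ii}$ for $i<j$, and Seeber's
inequality \cite{Mahler} gives $a_{11}a_{22}a_{33}\le2\det(a_{ij})=40$. The
matrix has rank one modulo $2$, so $a_{ij}\equiv a_{ii}a_{jj}\pmod2$.

If $a_{11}\le2$, these conditions force $a_{12}=a_{13}=0$, and the binary
complement is even when $a_{11}=1$. The reduced binary forms of determinants $5$
and $10$ then leave three candidates:
\[
 Q,\qquad x^2+(2y+z)^2+5z^2,\qquad 2x^2+2y^2+5z^2.
\]
The nondegenerate part modulo $5$ is anisotropic for $Q$ and isotropic for the
other two, so only $Q$ remains.

Otherwise $a_{11}=a_{22}=3$ and $a_{33}\in\{3,4\}$. If $a_{33}=4$, the
determinant is $32$. If $a_{33}=3$, the form is $3(x+y+z)^2$ modulo $4$ and,
unlike $Q$, never takes the value $1$ modulo $4$.
\end{proof}

\begin{proposition}\label{prop:average}
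One has $r_F(p)+r_G(p)=2h(-5p)$.
\end{proposition}

\begin{proof}
The congruence $Q\equiv3\pmod8$ holds exactly when $x$ is odd and just one of
$y,z$ is even. Hence $r_F(p)+r_G(p)=r_Q(p)$. By Lemma~\ref{lem:genus}, Siegel's
formula \cite{Siegel} reads
\[
 r_Q(p)=2\pi\sqrt{p/20}\,\prod_\ell\alpha_\ell,\qquad
 \alpha_\ell=\lim_{j\to\infty}\ell^{-2j}\,
 \#\{\mathbf x\bmod\ell^j:Q(\mathbf x)\equiv p\}.
\]
The parity description gives $\alpha_2=2$. The equation $x^2+2y^2=p$ has six
solutions in $\F_5$, so $\alpha_5=6/5$. For $\ell\nmid10$ the density has the
usual value $(1-\ell^{-2})/(1-\chi_{-5p}(\ell)/\ell)$. This expression would be
$3/2$ at $\ell=2$ and $24/25$ at $\ell=5$. Therefore
\[
 \prod_\ell\alpha_\ell=\frac43\cdot\frac54\cdot\frac{6L(1,\chi_{-5p})}{\pi^2},
 \qquad r_Q(p)=\frac{2\sqrt{5p}}{\pi}L(1,\chi_{-5p})=2h(-5p).\qedhere
\]
\end{proof}

\subsection{The representation congruence}

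\begin{proposition}\label{prop:defect}
One has $\D(p)\equiv8h(-p)-2h(-5p)=8S\pmod{32}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:average} and \eqref{eq:S}, it suffices to prove
$r_F(p)\equiv4h(-p)\pmod{16}$. We compare $F$ with $T=x^2+10y^2+40z^2$.

Let $M=p-40z^2>0$. The reduced forms of discriminants $-8$ and $-40$ are
$x^2+2y^2$, $x^2+10y^2$ and $2x^2+5y^2$, and the last does not represent $M$
modulo $5$. So the first two represent $M$ in $2\sum_{e\mid M}\chi_D(e)$ ways,
with $D=-8$ and $D=-40$ respectively. In both cases $\chi_D(M)=1$, and $M$ is
not a square. Thus each pair of divisors $\{e,M/e\}$ contributes $\pm4$, and the
two counts agree modulo $8$. For $z=0$ both equal $4$. Grouping $z$ with $-z$
gives $r_F(p)\equiv r_T(p)\pmod{16}$.

It remains to show that $r_T(p)=4h(-p)$. In a solution of
$p=x^2+10y^2+10z^2$ just one of $y,z$ is even, so there are $2r_T(p)$ solutions.
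By Gauss, $p=x^2+A^2+B^2$ has $24h(-p)$ solutions, all with odd coordinates. The
substitution $(A,B)=(3y+z,y-3z)$ identifies the former solutions with those of
the latter that have $A\equiv3B\pmod5$. Up to order, $(x^2,A^2,B^2)$ is
$(p,0,0)$ or $(p,p,-p)$ modulo $5$. In the first case the condition means
$5\nmid x$. In the second it requires $x^2\equiv p$, and then holds for just one
of $\pm A$. Averaging over permutations and signs, we see that it holds for one
third of the solutions in either case. Hence $2r_T(p)=8h(-p)$.
\end{proof}

\section{Isogeny descent and the ordinary Cassels pairing}\label{sec:descent}

\subsection{Selmer groups and pairings}\label{subsec:selmer}

Put $E=A_m$. We omit the third Kummer coordinate, which is the product of the
other two. The points $(0,0)$ and $(m,0)$ have classes $(-1,-m)$ and $(m,5)$.

\begin{proposition}\label{prop:selmer}
Every element of $\Sel_2^0(E)$ has a unique representative $(n,1)$ with
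$n\in\{1,5,p,m\}$, and all four occur. The classes $\Lambda$ and $\Lambda'$
correspond to $n=5$ and $n=m$.
\end{proposition}

\begin{proof}
The local Kummer images at $\infty,5,p,2$ have dimensions $1,2,2,3$. The torsion
classes, together with the $2$-adic point with $x=5/4$, give the bases
\[
 \begin{array}{c|c|c|c}
 \infty&5&p&2\\ \hline
 (-1,-1)&(1,5),\ (5,5)&(-1,-p),\ (p,1)&(-1,1),\ (-1,5),\ (5,1).
 \end{array}
\]
The coordinates of a Selmer class lie in $\langle-1,2,5,p\rangle$. The condition
at $2$ makes both odd and puts the second in $\langle5,-m\rangle$. A unique
torsion class therefore changes the second coordinate to $1$, and the real
condition then makes the first positive. Conversely, $(5,1)$ and $(p,1)$ satisfy
all the conditions.
\end{proof}

The Cassels--Tate pairing $\langle\ ,\ \rangle$ on the Tate--Shafarevich group of
an elliptic curve is alternating. For an isogeny $\lambda:E_1\to E_2$ it has the
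following properties, which do not require finiteness of $\Sha$
\cite[Theorem 3.1]{Fisher}.
\begin{enumerate}
\item[(A)] $\langle\lambda x,y\rangle=\langle x,\hat\lambda y\rangle$ for
$x\in\Sha(E_1)$ and $y\in\Sha(E_2)$.
\item[(B)] An element of $\Sha(E_2)$ lies in $\lambda\Sha(E_1)$ if and only if it
is orthogonal to the kernel of $\hat\lambda$ on $\Sha(E_2)$.
\end{enumerate}
We use the same letter for a Selmer class and its image in $\Sha$, and identify
$\frac12\Z/\Z$ with $\F_2$. The ordinary pairing is then
$\eps_p=\langle\Lambda,\Lambda'\rangle$. If $\eps_p=0$, then by (B) each
$u\in\Sha(E)[2]$ equals $2\tilde u$ for some $\tilde u\in\Sha(E)$. The next
pairing is
\[
 \mathcal B(u,v)=\langle\tilde u,v\rangle\qquad(u,v\in\Sha(E)[2]).
\]
It does not depend on $\tilde u$ because $\eps_p=0$, and it is alternating
because $\langle\tilde u,2\tilde u\rangle=0$. We put
$b_p=\mathcal B(\Lambda',\Lambda)$.

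\begin{lemma}\label{lem:sha}
If $\eps_p=1$, then $\rank E(\Q)=0$ and $\Sha(E)[2^\infty]\simeq(\Z/2\Z)^2$. If
$\eps_p=0$ and $b_p=1$, then $\rank E(\Q)=0$ and
$\Sha(E)[2^\infty]\simeq(\Z/4\Z)^2$.
\end{lemma}

\begin{proof}
In either case a nondegenerate form on $\Sel_2^0(E)$ factors through
$\Sha(E)[2]$. So the rank is zero and $\Sha(E)[2]\simeq(\Z/2\Z)^2$. If $x$ has
order $4$, then $2x$ lies in the radical of the ordinary pairing; this is
impossible in the first case. If $x$ has order $8$, then $4x$ lies in the radical
of $\mathcal B$; this is impossible in the second case, where moreover all of
$\Sha(E)[2]$ is divisible by $2$.
\end{proof}

\subsection{The isogenous curve}

Let $\psi:E\to E'$ be the isogeny with kernel generated by $(m,0)$. Then
\[
 E':y^2=x(x^2-3mx+m^2)=x(x-m\phi^2)(x-m\bar\phi^2),
\]
and $\ker\hat\psi$ is generated by $(0,0)$. The classes $(n,1)$ are those coming
from $H^1(\Q,E[\psi])$, so Proposition~\ref{prop:selmer} gives
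\begin{equation}\label{eq:kerpsi}
 \Sha(E)[2]=\Sha(E)[\psi].
\end{equation}

We identify $H^1(\Q,E'[2])$ with $K^\times/K^{\times2}$ by letting $\beta$ stand
for the triple $(\Norm\beta,\beta,\bar\beta)$. The Kummer map becomes
$x-m\phi^2$, and the point $(0,0)$ has class $-p$. The classes coming from
$H^1(\Q,E'[\hat\psi])$ are those of rational numbers, and
\begin{equation}\label{eq:norm}
 \hat\psi(\beta)=(\Norm\beta,1)\in H^1(\Q,E[2]).
\end{equation}
Let $W_\nu\subset K_\nu^\times/K_\nu^{\times2}$ be the Kummer image of
$E'(\Q_\nu)$. For a prime $\ell\nmid10p$, the group $W_\ell$ consists of the
classes with even valuations.

The natural lift of $\Lambda$ is
\[
 \delta=-\sqrt5\,\phi=-\phi-2=(\zeta-\zeta^{-1})^2.
\]
It is totally negative, has norm $5$, and is congruent to $\phi^4$ modulo $4$.
Thus $K_2(\sqrt\delta)$ is the unramified quadratic extension of $K_2$. Any unit
that is a square modulo $4$ generates an unramified extension, which gives the
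following criterion.
\begin{enumerate}
\item[(U)] A unit of $K_2$ that is a square modulo $4$ lies in $K_2^{\times2}$ if
its norm is $1$ modulo $8$, and in $\delta K_2^{\times2}$ if its norm is $5$
modulo $8$.
\end{enumerate}
In particular $-1$ is not a square modulo $4\OO$, since it is not a square in
$K_2=\Q_2(\sqrt5)$.

\begin{lemma}\label{lem:local}
\textup{(a)} One has $\delta\in W_\nu$ for all $\nu\ne p$. Moreover,
$\delta\in W_p$ if and only if $p\equiv11\pmod{40}$.

\textup{(b)} A rational number lying in $W_\nu$ for all $\nu\ne p$ is $1$ or $-p$
modulo $K^{\times2}$.
\end{lemma}

\begin{proof}
(a) At primes not dividing $10p$ the element $\delta$ is a unit, and at infinity
it has the class of $(0,0)$. At $5$ there is a point with $x=-m$ and
$y^2=-p(5m)^2$. Its class is $m\delta$, and $m$ is a square in $K_5$.

The group $W_2$ has order $2\,\#E'(\Q_2)[2]=4$. Since $-m\equiv1\pmod8$, there is
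a $2$-adic point with $x=m$ and $y^2=-m^3$. Its class is that of $-m\phi$, hence
of $\phi$. There is also a point with $x=5/4$. Its class $5-4m\phi^2$ is $1$
modulo $4$ and has norm $5$ modulo $8$, so it is the class of $\delta$ by (U).
Hence $W_2=\langle\phi,\delta\rangle$.

The group $W_p$ has order four, and all points of order two are defined over
$\Q_p$. Each of them has a class with odd valuation at some prime above $p$, so
they give the three nontrivial elements of $W_p$. The unit $\delta$ therefore
lies in $W_p$ exactly when it is a square in $K_p$. This means $\zeta\in\Q_p$,
that is, $p\equiv1\pmod5$.

(b) The number has even valuation outside $10p$, and $5$ is a square in $K$, so
we may take it in $\langle-1,2,p\rangle$. The norm is injective on $W_2$, because
$\Norm\phi=-1$ and $\Norm\delta=5$. Our number has square norm, so it is a square
in $\Q_2(\sqrt5)$. This leaves $1$ and $-p$.
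\end{proof}

\begin{corollary}\label{cor:inject}
The map $\hat\psi:\Sha(E')\to\Sha(E)$ is injective.
\end{corollary}

\begin{proof}
An element of the kernel is represented by a rational number in $\Sel_2(E')$. By
Lemma~\ref{lem:local}(b), this is the class of a rational point.
\end{proof}

\subsection{The first Cassels pairing}

\begin{proposition}\label{prop:first}
One has $\eps_p=0$ if and only if $p\equiv11\pmod{40}$.
\end{proposition}

\begin{proof}
By (B) and \eqref{eq:kerpsi}, $\eps_p=0$ if and only if
$\Lambda\in\hat\psi\Sha(E')$. If $p\equiv11\pmod{40}$, then
$\delta\in\Sel_2(E')$ and $\hat\psi\delta=\Lambda$.

Conversely, let $\Lambda=\hat\psi x$ with $x\in\Sha(E')$. Then
$2x=\psi\Lambda=0$, so $x$ is represented by some $\beta\in\Sel_2(E')$. The
classes $\Norm\beta$ and $5$ in $H^1(\Q,E[\psi])$ have the same image in
$H^1(\Q,E)$, so they differ by the class of a point of $E'(\Q)$. After changing
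$\beta$ by that point, $\beta\delta$ has square norm. By Hilbert's Theorem 90 it
is then rational modulo $K^{\times2}$. Lemma~\ref{lem:local} shows that
$\beta\delta$ is the class of $1$ or $-p$. Hence $\delta\in\Sel_2(E')$, and
$p\equiv11\pmod{40}$.
\end{proof}

\section{Higher reciprocity}\label{sec:higher}

From here on $p\equiv11\pmod{40}$.

\subsection{The next pairing from two tangent lines}

Call $\gamma\in\OO$ \emph{admissible} if no rational prime divides it and
\[
 \Tr\gamma=c^2,\qquad \Norm\gamma=-pr^2
\]
for some integers $c,r$. We then write $\gamma=(c^2+d\sqrt5)/2$, so that
$5d^2-4pr^2=c^4$.

\begin{lemma}\label{lem:adm}
If $\gamma$ is admissible, then $c,d,r$ are odd, $5\nmid c$, and $\gamma$ has even
valuation at every prime not above $p$. If also $d\equiv1\pmod4$, then
$\gamma\equiv\sqrt5\,\phi\pmod{4\OO}$.
\end{lemma}

\begin{proof}
No inert prime divides $\gamma$, so $r$ is odd. If $c$ and $d$ were even, we would
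get $(d/2)^2\equiv3\pmod4$; hence both are odd. If $5\mid c$, then $5\mid r$ and
$5\mid d$, so $5\mid\gamma$, which is excluded. Thus $\sqrt5\nmid\gamma$. For a
split prime $\ell\ne p$, at most one prime above $\ell$ divides $\gamma$, and its
exponent is the even number $v_\ell(pr^2)$. Finally $5d^2\equiv13\pmod{16}$ gives
$d\equiv\pm3\pmod8$. If $d\equiv1\pmod4$, then $d\equiv5\pmod8$, and
$\gamma-\sqrt5\,\phi=\bigl((c^2-5)+(d-1)\sqrt5\bigr)/2$ lies in $4\OO$.
\end{proof}

We recall Cassels' formula \cite[Lemma 7.4]{Cassels}; see also
\cite[Section 3.2]{SS}. A $2$-Selmer class $\beta=(\beta_1,\beta_2,\beta_3)$ of
$y^2=\prod(x-e_j)$ gives the covering $(x-e_j)t^2=\beta_ju_j^2$, $j=1,2,3$.
Eliminating $x$ between the two equations with $j\ne i$ gives a conic over
$\Q(e_i)$. Let $f_i$ be a linear form defining its tangent at a point over
$\Q(e_i)$. For another Selmer class $\beta'$,
\begin{equation}\label{eq:cassels}
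 (-1)^{\langle\beta,\beta'\rangle}
 =\prod_\nu\prod_i\bigl(f_i(P_\nu),\beta_i'\bigr)_{\Q(e_i)\otimes\Q_\nu}.
\end{equation}
Here $e_i$ runs over the roots up to conjugacy, and $P_\nu$ is any $\Q_\nu$-point
of the covering at which the $f_i$ do not vanish. That this product is the
Cassels--Tate pairing is the main theorem of \cite{FSS}.

\begin{theorem}\label{thm:pairing}
Every admissible $\gamma=(c^2+d\sqrt5)/2$ satisfies
\[
 (-1)^{b_p}=-(-1)^{(|d|-1)/2}\leg c5.
\]
\end{theorem}

\begin{proof}
Conjugating $\gamma$ if necessary, we assume $d\equiv1\pmod4$. Then
$(-1)^{(|d|-1)/2}=\sgn d$. Put $\beta=-m\sqrt5\,\gamma$, whose norm is $m$ times a
square. With $x=mw^2/t^2$, the $2$-covering of $E'$ attached to $\beta$ is
\begin{equation}\label{eq:cover}
 (\phi t-w)(\phi t+w)=\sqrt5\,\gamma\xi^2.
\end{equation}
Its $\Q_\nu$-points are the nonzero solutions with $t,w\in\Q_\nu$ and
$\xi\in K_\nu$, up to scaling. We exhibit local points below, so
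$\beta\in\Sel_2(E')$.

\emph{Reduction to $E'$.} By \eqref{eq:norm}, $\hat\psi\beta=\Lambda'$ and
$\hat\psi\delta=\Lambda$ in $\Sha(E)$. Choose $\tilde u\in\Sha(E)$ with
$2\tilde u=\Lambda'$. Then $\hat\psi(\psi\tilde u)=\hat\psi\beta$, so
$\psi\tilde u=\beta$ by Corollary~\ref{cor:inject}. Property (A) gives
\[
 b_p=\langle\tilde u,\hat\psi\delta\rangle=\langle\beta,\delta\rangle.
\]

\emph{The tangents.} Subtracting from \eqref{eq:cover} its conjugate gives the
conic $t^2=\Tr(\gamma\xi^2)$ over $\Q$, which contains $(t,\xi)=(c,1)$. Equation
\eqref{eq:cover} is itself the conic over $K$, and it contains
$(t,w,\xi)=(1,\phi,0)$. The two tangent forms are
\[
 f=ct-\Tr(\gamma\xi),\qquad g=\phi t-w.
\]
Since $\delta\bar\delta=5$ is a square in $K$, formula \eqref{eq:cassels} becomes
\[
 (-1)^{b_p}=\prod_\nu s_\nu,\qquad
 s_\nu=\bigl(f(P_\nu),5\bigr)_{\Q_\nu}\bigl(g(P_\nu),\delta\bigr)_{K_\nu}.
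\]

\emph{The place $2$.} Take $t=w=1$, so that $\xi^2=\phi/(\sqrt5\,\gamma)$. The
right side is $1$ modulo $4$ by Lemma~\ref{lem:adm}, and its norm $-1/(mr^2)$ is
$1$ modulo $8$. By (U) there is a solution $\xi$, and $\xi\equiv1\pmod2$. Then
$\Tr(\gamma\xi)\equiv c^2$ is odd, and one of the two signs of $\xi$ makes
$f\equiv2\pmod4$. The value $g=\phi-1$ is a unit. Both $\Q_2(\sqrt5)/\Q_2$ and
$K_2(\sqrt\delta)/K_2$ are unramified quadratic extensions, so $s_2=-1$.

\emph{The place $5$.} Take $t=1$ and $w\in\Z_5$ with $w^2=-1$ and
$w\equiv2\pmod5$. As $\phi^2+1=\sqrt5\,\phi$, the equation is $\xi^2=\phi/\gamma$.
Modulo $\sqrt5$ we have $\phi\equiv1/2$ and $\gamma\equiv c^2/2$, so there is a
solution with $\xi\equiv-1/c$. Then $f\equiv2c$ and $g\equiv1$, whence
$s_5=(2c/5)=-(c/5)$.

\emph{The places $p$ and $\infty$.} Here $K_\nu=\Q_\nu\times\Q_\nu$; write
$\gamma=(\gamma_1,\gamma_2)$ and $\phi=(\phi_1,\phi_2)$. We have
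$\gamma_1+\gamma_2=c^2$ and $\gamma_1\gamma_2=-pr^2$. Therefore one component,
say $\gamma_1$, is a square. At infinity it is the positive one. At $p$ the two
valuations differ, and it is the component of smaller valuation. The point
\[
 t=1,\qquad w=-\phi_2,\qquad \xi=(\gamma_1^{-1/2},0)
\]
satisfies \eqref{eq:cover}, and gives $f=c-\sqrt{\gamma_1}\ne0$ and
$g=(1,2\phi_2)$. Both $5$ and $\delta$ are squares at $p$, so $s_p=1$. At
infinity $\delta$ is totally negative, so $s_\infty=\sgn\phi_2$. Since
$\gamma_2<0$, the second embedding sends $\sqrt5$ to a number of sign $-\sgn d$.
Hence $s_\infty=-\sgn d$.

\emph{The primes $\ell\nmid10p$.} By Lemma~\ref{lem:adm}, $\beta$ has even
valuations, so local points exist. Choose one at which $f$ and $\phi t\pm w$ do
not vanish, and scale it so that $t,w\in\Z_\ell$ are coprime. The two factors on
the left of \eqref{eq:cover} are then coprime. Thus $g$ has even valuations, and
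its symbol is trivial. The symbol of $f$ is trivial if $\ell$ splits in $K$. If
$\ell$ is inert, then $\gamma$ is a unit, the conic $t^2=\Tr(\gamma\xi^2)$ is
smooth over $\Z_\ell$, and $(t,\xi)$ is a primitive integral point on it. In
suitable $\Z_\ell$-coordinates the conic is $XZ=Y^2$ and $f$ is a unit multiple of
$Z$. Since $Z$ has even valuation at every primitive point, $s_\ell=1$.

The product of the local factors is $-(\sgn d)(c/5)$.
\end{proof}

\subsection{A cyclotomic solution of the Pell equation}

\begin{lemma}\label{lem:parity}
If $d,y$ are integers with $5d^2-py^2=1$, then $d$ is odd, $y\equiv2\pmod4$, and
$(1+d\sqrt5)/2$ is admissible.
\end{lemma}

\begin{proof}
We have $y^2\equiv-1\pmod5$, so $(y/5)=-1$. Every odd prime $\ell\mid y$ has
$(\ell/5)=(5/\ell)=1$. Hence $y$ is even, $d$ is odd, and $py^2\equiv4\pmod8$.
The element $(1+d\sqrt5)/2$ has trace $1$ and norm $-p(y/2)^2$.
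\end{proof}

Let $\omega=e^{2\pi i/p}$, and let $R\subset\F_p^\times$ be the set of squares. It
has $n=(p-1)/2\equiv1\pmod4$ elements. Define
\[
 \Omega=\{\zeta^{\pm1}\omega^r:r\in R\},\qquad
 P(X)=\prod_{x\in\Omega}(1-xX).
\]
The coefficients of $P$ are algebraic integers of $\Q(\sqrt5,\sqrt{-p})$.

\begin{lemma}\label{lem:values}
One has $P(1)=-1$, $P(-1)=1$, and $P(i)/i=d\sqrt5+y\sqrt p$ for integers $d,y$
with $5d^2-py^2=1$ and $d>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the automorphisms of $\Q(i,\sqrt5,\sqrt p)$ that fix
$i$ and change the sign of only $\sqrt5$ and only $\sqrt p$, respectively. Put
$\eta=\zeta+\zeta^{-1}$. Multiplying over all primitive fifth or $p$th roots of
unity, and using $p\equiv1\pmod5$, we get
\[
 P\cdot\sigma P=\prod_{r\in R}\frac{1-\omega^{5r}X^5}{1-\omega^rX},\qquad
 P\cdot\tau P=\frac{1-\eta X^p+X^{2p}}{1-\eta X+X^2}.
\]
Let $z\in\{1,-1,i\}$. Then $z^5=z$ and $5R=R$, so
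\begin{equation}\label{eq:norms}
 P(z)\,\sigma P(z)=1,\qquad P(z)\,\tau P(z)=z^2.
\end{equation}
The product of the elements of $\Omega$ is $1$, so the complex conjugate of $P(z)$
is $z^{1-p}P(z)=z^2P(z)$. Thus $P(\pm1)$ and $U=P(i)/i$ are real.

In particular $P(\pm1)$ lie in $K$ and are fixed by $\tau$, so both have square
$1$ by \eqref{eq:norms}. Also $U\cdot\sigma U=-1$ and $U\cdot\tau U=1$, whence
$\sigma\tau U=-U$. It follows that $U=d\sqrt5+y\sqrt p$ with $d,y\in\Q$ and
$5d^2-py^2=1$. The numbers $U\pm\tau U$ are algebraic integers, so
$2d,2y\in\Z$. Reducing $5(2d)^2-p(2y)^2=4$ modulo $4$ shows that $d,y\in\Z$.

To find the signs, reduce modulo a prime of $\Q(i,\zeta,\omega)$ above $p$. Then
$\omega\equiv1$, the residue of $\zeta$ lies in $\F_p$, and
\[
 P(1)\equiv(2-\eta)^n,\qquad P(-1)\equiv(2+\eta)^n,\qquad d\sqrt5\equiv-\eta^n.
\]
Now $2+\eta=(\zeta^2+\zeta^{-2})^2$ and
$\eta-2=-\sqrt5\,\eta=(\zeta^2-\zeta^{-2})^2$ are nonzero squares in $\F_p$, while
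$-1$ is not. Hence $P(1)=-1$, $P(-1)=1$ and $\chi(d)=1$. On the other hand, $d$ is
odd and $-py^2\equiv1\pmod d$, so quadratic reciprocity gives
$\chi(|d|)=(-p/|d|)=1$. Therefore $d>0$.
\end{proof}

\begin{proposition}\label{prop:pell}
The integer $d$ of Lemma~\ref{lem:values} satisfies $S\equiv d+1\pmod4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:values}, $P(X)=-X+(X^2-1)C(X)$, where the coefficients of $C$
are algebraic integers. Hence $P(i)/i=-1+2iC(i)$ and $P'(1)=-1+2C(1)$. Since
$i\equiv1\pmod{1-i}$, we obtain
\begin{equation}\label{eq:key}
 d\sqrt5+y\sqrt p\equiv P'(1)\pmod{2(1-i)}
\end{equation}
in the ring of algebraic integers.

Logarithmic differentiation and $P(1)=-1$ give
$P'(1)=\sum_{x\in\Omega}x/(1-x)$. Each term has real part $-1/2$, and each is the
value of $L$ on the function $j\mapsto x^j$. By Gauss' evaluation of the
quadratic sum, $\sum_{x\in\Omega}x^j$ has imaginary part
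$\frac12\sqrt p\,\chi(j)(\zeta^j+\zeta^{-j})$. Lemma~\ref{lem:sum} now yields
\[
 \operatorname{Im}P'(1)=\frac{\sqrt p}2\sum_{j\bmod5}(\zeta^j+\zeta^{-j})L_j
 =\sqrt p\,(L_0+\sqrt5\,L_1)=\sqrt p\,(S+2\phi L_1).
\]
The sum $S$ has an even number $(p-1)/5$ of terms, so it is even. The class number
$h(-p)$ is odd by genus theory, so $L_1=h(-p)-S$ is an odd integer.

The square root of an odd integer $e$ is $1$ modulo $1-i$, because $2$ divides
$(\sqrt e-1)^2$. Modulo $2(1-i)$, the two sides of \eqref{eq:key} are therefore
\begin{align*}
 d\sqrt5+y\sqrt p&=\sqrt5+(d-1)\sqrt5+y\sqrt p\equiv\sqrt5+(d-1)+2,\\
 P'(1)&=-n+\sqrt{-p}\,(S+2\phi L_1)\equiv-1+S+2\phi=\sqrt5+S,
\end{align*}
where the first line uses Lemma~\ref{lem:parity}. Thus $2(1-i)$ divides the
rational integer $S-d-1$, and so does $4$.
\end{proof}

\subsection{The conic character}

The representation $p=a^2-5b^2$ in Theorem~\ref{thm:main} exists. Indeed, a prime
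of $\OO$ above $p$ has a totally positive generator, and a power of $\phi^2$ makes
it $1$ modulo $2$. It is then $a+b\sqrt5$ with $a,b\in\Z$, the congruence
$p\equiv3\pmod8$ forces $4\mid a$ and $b$ odd, and conjugation arranges $b>0$.

Fix any such representation and put $\gamma_0=k\phi(a+b\sqrt5)$. Then
$\Norm\gamma_0=-p$ and $\gamma_0\equiv\sqrt5\,\phi\pmod4$, and \eqref{eq:conic}
takes the form
\[
 c^2=\Tr\bigl(\gamma_0(u+v\sqrt5)^2\bigr).
\]

\begin{proposition}\label{prop:conic}
The conic \eqref{eq:conic} has a rational point. Every primitive integral point
$(u_0,v_0,c_0)$ on it satisfies $5\nmid c_0$ and $k(c_0/5)=-(-1)^{b_p}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:parity} and~\ref{lem:values}, there is an admissible element of
trace $1$. By Lemma~\ref{lem:adm}, it or its conjugate is congruent to
$\sqrt5\,\phi\equiv-\phi^4$ modulo $4$. So both are negatives of squares modulo
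$4$, as is $\gamma_0$. Let $\gamma$ be the one of the two that has odd valuation
at $\gamma_0$. Then $\gamma/\gamma_0$ generates the square of an ideal and has
positive norm, so $\gamma/\gamma_0=\pm\xi^2$ with $\xi\in\OO$ prime to $2$. The
sign is $+$, since $-1$ is not a square modulo $4$. Thus $\Tr(\gamma_0\xi^2)=1$,
which gives a rational point.

Now let $(u_0,v_0,c_0)$ be any primitive point; then $\gcd(u_0,v_0)=1$. Let $e=1$
if $u_0$ and $v_0$ are both odd, and $e=0$ otherwise. Put
\[
 \xi=2^{-e}(u_0+v_0\sqrt5),\qquad c=2^{-e}c_0,\qquad \gamma=\gamma_0\xi^2.
\]
The element $\xi$ lies in $\OO$, is divisible by no rational prime, and is $1$
modulo $2$ exactly when $e=0$. Moreover $\Tr\gamma=c^2$, so $c\in\Z$, and
$\Norm\gamma=-p(\Norm\xi)^2$. A rational prime dividing $\gamma$ must be $5$ or
$p$. If $5\mid\gamma$, then $\gamma/5$ is a unit at $\sqrt5$, and
$v_5(\Tr\gamma)=1$. If $p\mid\gamma$, then $\gamma$ has valuation $1$ at
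$\gamma_0$ and at least $2$ at $\bar\gamma_0$, and $v_p(\Tr\gamma)=1$. Neither is
possible for the square $c^2$. Hence $\gamma=(c^2+d\sqrt5)/2$ is admissible, and
$5\nmid c_0$.

Since $k\gamma>0>k\bar\gamma$, the sign of $d$ is $k$. Comparing
$\gamma=(c^2-d)/2+d\phi$ with $\gamma\equiv\phi\xi^2\pmod2$ shows that
$d\equiv(-1)^e\pmod4$. Using $(2/5)=-1$ and Theorem~\ref{thm:pairing}, we find
\[
 k\leg{c_0}5=k(-1)^e\leg c5=(-1)^{(|d|-1)/2}\leg c5=-(-1)^{b_p}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The basis and the value of $\eps_p$ are given by Propositions~\ref{prop:selmer}
and~\ref{prop:first}. Proposition~\ref{prop:defect} gives
$\D(p)/8\equiv S\equiv\lfloor p/5\rfloor\pmod2$, and $\lfloor p/5\rfloor$ is even
for $p\equiv11$ and odd for $p\equiv19\pmod{40}$. With Lemma~\ref{lem:sha}, this
proves (i) and (iv). Part (ii) is Proposition~\ref{prop:conic}: the sign
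$\varrho(p)$ is independent of all choices because $b_p$ is.

For (iii), a positive solution exists by Lemma~\ref{lem:values}. Given any positive
solution, apply Theorem~\ref{thm:pairing} to $(1+d\sqrt5)/2$, with $c=1$. This
gives
\[
 b_p\equiv\frac{d+1}2\pmod2,\qquad \varrho(p)=(-1)^{(d-1)/2}.
\]
In particular $d\bmod4$ is the same for all positive solutions, so the congruence
$S\equiv d+1\pmod4$ of Proposition~\ref{prop:pell} holds for all of them.
Proposition~\ref{prop:defect} and \eqref{eq:S} then give
\[
 \frac{\D(p)}{16}\equiv\frac S2\equiv\frac{d+1}2\pmod2,\qquad
 h(-5p)-4h(-p)=-4S\equiv4(d+1)\pmod{16}.
\]
Finally, let $N=(p-1)/5\equiv2\pmod4$. Exactly $(N-S)/2$ of the numbers
$1,\dots,N$ are nonresidues modulo $p$. Hence
\[
 \leg{N!}p=(-1)^{1+S/2}=(-1)^{(d-1)/2}.\qedhere
\]
\end{proof}

\begin{example}
For $p=11$ one has $P(i)/i=3\sqrt5+2\sqrt{11}$,
$P'(1)=-5+\sqrt{-11}\,(1+\sqrt5)$, and $S=0$; thus $b_{11}=0$. For $p=131$ the
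element $(9+11\sqrt5)/2$ is admissible, with $c=3$ and $d=11$.
Theorem~\ref{thm:pairing} gives $b_{131}=1$ without solving the Pell equation.
Both values agree with the tables in \cite{LX}.
\end{example}

\end{document}
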